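\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{}[section]
\newcommand{\step}[1]{\bigskip\noindent\textit{#1}\bigskip}

\begin{document}

\title{List coloring triangle-free graphs with no induced seven-vertex path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every fixed $k$, list $k$-coloring can be solved in polynomial time for graphs with no triangle and no induced seven-vertex path. More generally, the same holds for list homomorphisms to any fixed graph. The problem was open for every $k\geq 4$, and for $k=4$ it was open even without lists. This settles the one case left open by Huang, Johnson and Paulusma \cite{HJP} in the classification of list $k$-coloring, $k\geq 4$, for graphs with a forbidden induced cycle and a forbidden induced path. Unless P $=$ NP, ``seven'' cannot be replaced by ``eight''.
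\end{abstract}

\section{Introduction}

We first fix our terminology. Graphs are finite and, with the exception of the target graph $H$ below, simple. For a graph $G$ and $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced on $X$, and $G\setminus X$ for $G[V(G)\setminus X]$. The set of neighbors of a vertex $v$ is $N(v)$. A vertex is \textit{complete} to $X$ if it is adjacent to all members of $X$, and $X$ is \textit{stable} if $G[X]$ has no edge. We use $P_t$ and $C_s$ for the path on $t$ vertices and the cycle on $s$ vertices. The phrase ``$v_1-\dots-v_t$ is a $P_t$ in $G$'' means that these vertices, in this order, form an induced path. A graph is \textit{$\mathcal F$-free} if none of its induced subgraphs is isomorphic to a member of $\mathcal F$.

Throughout, $H$ is a fixed graph, possibly with loops, with vertex set $\{1,\dots,k\}$. Its vertices are called \textit{colors}. Two colors, not necessarily distinct, \textit{clash} if they are non-adjacent in $H$. Following \cite{CMZ2}, a \textit{palette} $L$ of $G$ gives every vertex $v$ a list $L(v)$ of colors, and $L'$ is a \textit{subpalette} of $L$ if $L'(v)\subseteq L(v)$ for every $v$. A \textit{coloring of $(G,L)$} is a map $\varphi$ with $\varphi(v)\in L(v)$ for every $v$, such that the ends of no edge receive clashing colors. The LIST $H$-COLORING problem asks whether $(G,L)$ has a coloring. When $H$ is a loopless complete graph, two colors clash exactly when they are equal, and we obtain LIST $k$-COLORING. If in addition every list contains all the colors, we obtain $k$-COLORING.

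The complexity of these problems on graphs with no long induced path has been studied extensively; see the survey \cite{survey}. For three colors, the work of Chudnovsky, Maceli and Zhong \cite{CMZ1,CMZ2} led to the following theorem of Bonomo, Chudnovsky, Maceli, Schaudt, Stein and Zhong \cite{BCMSSZ}:

\begin{theorem}\label{three}
LIST $3$-COLORING is solvable in polynomial time on $P_7$-free graphs.
\end{theorem}

\noindent A faster algorithm for triangle-free inputs is given in \cite{better}. With four colors the situation changes, as Huang \cite{Huang} showed:

\begin{theorem}\label{four}
$4$-COLORING is NP-complete on $P_7$-free graphs.
\end{theorem}

\noindent It is therefore natural to exclude an induced cycle as well. Huang, Johnson and Paulusma \cite{HJP} combined new hardness results with earlier work, including \cite{BKM,GPS,HKLSS}, and obtained:

\begin{theorem}\label{table}
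Let $k\geq 4$, $s\geq 3$ and $t\geq 1$. On $\{P_t,C_s\}$-free graphs, LIST $k$-COLORING is
\begin{enumerate}
\item solvable in polynomial time if $t\leq 5$, or $s=4$, or $s=3$ and $t=6$, and
\item NP-complete if $s=3$ and $t\geq 8$, or $s\geq 5$ and $t\geq 6$.
\end{enumerate}
\end{theorem}

\noindent Exactly one pair is missing from \ref{table}, namely $s=3$ and $t=7$. For this pair even $4$-COLORING was open; on $\{P_t,C_3\}$-free graphs that problem was known to be polynomial for $t\leq 6$ and NP-complete for $t\geq 19$ \cite{JKMM}. Polynomial time algorithms on $\{P_7,C_3\}$-free graphs are known for maximum weight stable set \cite{BM} and, more generally, for finding induced subgraphs of bounded treewidth \cite{CCKPR}, but they do not apply to list coloring. Our main result deals with the missing pair, for all target graphs at once:

\begin{theorem}\label{main}
For every fixed graph $H$ there is an algorithm as follows.

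\medskip
{\bf Input:} A $\{P_7,C_3\}$-free graph $G$ and a palette $L$ of $G$.

\medskip
{\bf Output:} A coloring of $(G,L)$, or the answer that there is none.

\medskip
{\bf Running time:} Polynomial in $|V(G)|$.
\end{theorem}

\noindent Here and below, the degree of the polynomial depends on $k$. It is very large, and we do not estimate it. By \ref{four} and \ref{table}, unless P $=$ NP we can neither allow triangles in \ref{main} nor replace $P_7$ by $P_8$. From \ref{table} and \ref{main} we get a complete classification:

\begin{theorem}\label{dichotomy}
Let $k\geq 4$, $s\geq 3$ and $t\geq 1$. LIST $k$-COLORING on $\{P_t,C_s\}$-free graphs is solvable in polynomial time if $t\leq 5$, or $s=4$, or $s=3$ and $t\leq 7$. In all other cases it is NP-complete.
\end{theorem}

\noindent Every $\{P_7,C_3\}$-free graph is $5$-colorable \cite{GHM}, so applying \ref{main} with $k\leq 5$ also gives:

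\begin{theorem}\label{chromatic}
An optimal coloring of a $\{P_7,C_3\}$-free graph can be found in polynomial time.
\end{theorem}

We need two more notions. An edge $uv$ is \textit{active} for $L$ if some color of $L(u)$ clashes with some color of $L(v)$. The \textit{active components} are the vertex sets of the components of the graph formed by $V(G)$ and the active edges. The other edges impose no condition, so $(G,L)$ has a coloring if and only if $(G[K],L)$ has one for every active component $K$. An edge that is not active for $L$ is not active for any subpalette of $L$. A set $\mathcal L$ of subpalettes \textit{covers} $L$ if every coloring of $(G,L)$ is a coloring of $(G,L')$ for some $L'\in\mathcal L$.

Let us sketch the proof of \ref{main}. The central idea comes from \cite{CMZ2}, and in particular from Section 5 of that paper. One colors a set that almost dominates the graph, which sorts the other vertices into a few classes. The troublesome vertices are those with neighbors in two classes. Two of them, each with its own pair of neighbors, can be joined through the colored set into a $P_7$. Consequently a bounded number of guessed vertices controls them all. In \cite{CMZ2} this brings every list down to size two, and $2$-SAT finishes the job.

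With more colors we cannot hope for lists of size two, and we use the idea to disconnect the instance instead. We show that a bounded number of guesses makes all members of a family of small trees inactive, unless six of these trees lie side by side in a very regular way, forming what we call a bundle. We then determine which bundles can occur. It follows that after the guesses every active component is bipartite, and has a side that is complete to a single vertex. This allows an induction on the number of colors.

Several other ingredients are borrowed. Discarding inactive edges and using dominating vertices to remove colors goes back to Ho\`ang, Kami\'nski, Lozin, Sawada and Shu \cite{HKLSS}. The set that we color first is found by the path argument of Gy\'arf\'as \cite{Gy}. The number of guesses is bounded using a theorem of Matou\v{s}ek \cite{Mat} on VC-dimension; for an earlier use of VC-dimension to find small transversals in graphs with a forbidden induced subgraph, see \cite{BLT}.

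The rest of the paper runs as follows. Section 2 contains two simple structural facts, and in Section 3 we analyze bundles. In Section 4 we prove \ref{cuts}, the lemma that bounds the number of guesses. In Section 5 we use it to reduce the problem to bipartite graphs, and in Section 6 we complete the proof of \ref{main}.

\section{Seeds}

In this section we find the set that the algorithm colors first, and we bound the number of ways in which neighborhoods can meet a given set. From now on we use without comment that in a triangle-free graph, two vertices with a common neighbor are non-adjacent.

A \textit{seed} of $G$ is a set $S\subseteq V(G)$ with $|S|\leq 4$ such that the vertices of $V(G)\setminus S$ with no neighbor in $S$ form a stable set.

\begin{theorem}\label{seed}
Every connected $\{P_7,C_3\}$-free graph $G$ has a seed.
\end{theorem}

\begin{proof}
We grow an induced path $s_0-s_1-\cdots$. Let $W_{-1}=V(G)$. Once $s_0,\dots,s_i$ are chosen, let $W_i$ be the set of vertices outside $\{s_0,\dots,s_i\}$ with no neighbor in this set. Call a component of $G[W_i]$ \textit{big} if it has an edge. For a big component $Q$, let $A(Q)$ be the set of vertices of $N(s_i)\cap W_{i-1}$ with a neighbor in $Q$. We maintain that $A(Q)\neq\emptyset$ for every big $Q$. Since $G$ is connected, this holds for $i=0$ with any choice of $s_0$.

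Suppose that $G[W_i]$ has a big component $Q$. Let $t\in A(Q)$, let $q$ be a neighbor of $t$ in $Q$, and let $r$ be a neighbor of $q$ in $Q$. Then $s_0-\dots-s_i-t-q-r$ is a $P_{i+4}$ in $G$, and so $i\leq 2$.

Moreover, the sets $A(Q)$ are totally ordered by inclusion. For suppose that $t\in A(Q)\setminus A(Q')$ and $t'\in A(Q')\setminus A(Q)$. Choosing $q,r\in Q$ for $t$ and $q',r'\in Q'$ for $t'$ as above, we find that $r-q-t-s_i-t'-q'-r'$ is a $P_7$ in $G$, a contradiction.

Hence we may choose $s_{i+1}$ belonging to all the sets $A(Q)$. Then $s_0-\dots-s_{i+1}$ is an induced path, and $W_{i+1}=W_i\setminus N(s_{i+1})$. A big component $R$ of $G[W_{i+1}]$ lies in a big component $Q$ of $G[W_i]$, and $R\neq Q$ because $s_{i+1}$ has a neighbor in $Q$. So some vertex of $Q$ outside $R$ has a neighbor in $R$, and this vertex belongs to $N(s_{i+1})\cap W_i$. Thus our condition is maintained.

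The process therefore stops with some $i\leq 3$ for which $W_i$ is stable. This proves \ref{seed}.
\end{proof}

\begin{theorem}\label{six}
Let $G$ be $\{P_7,C_3\}$-free. Then the following hold:
\begin{enumerate}
\item There is no stable set $\{a_1,\dots,a_6\}$ of size six such that for all $i<j$ some vertex is adjacent to $a_i,a_j$ and to none of the other four.
\item For every $A\subseteq V(G)$, there are at most $(|A|+1)^5$ distinct sets of the form $N(w)\cap A$ with $w\in V(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the first statement fails, and let $h_{ij}$ be the vertex for $a_i,a_j$. Two of $h_{12},h_{34},h_{56}$ are non-adjacent, say $h_{12}$ and $h_{34}$. Then $a_1-h_{12}-a_2-h_{23}-a_3-h_{34}-a_4$ is a $P_7$ in $G$, a contradiction.

If the second statement fails, then by the Sauer--Shelah lemma \cite{Sauer} there is a set $B\subseteq A$ of size six, every subset of which has the form $N(w)\cap B$. In particular the vertices of $B$ have a common neighbor, so $B$ is stable, contrary to the first statement. This proves \ref{six}.
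\end{proof}

\section{Bundles}

In this section $G$ is a $\{P_7,C_3\}$-free graph, and we study how six copies of a small configuration can be attached to each other in $G$. Colors play no role here.

An \textit{array} consists of a finite set $P$ of \textit{positions} and distinct vertices $a^i$ of $G$, for $a\in P$ and $1\leq i\leq 6$, such that whether $a^i$ is adjacent to $b^j$ depends only on $a$, $b$ and the sign ($-$, $0$ or $+$) of $i-j$. The set $\{a^i: a\in P\}$ is its $i$th \textit{row}. We write $a\to b$ if $a^i$ is adjacent to $b^j$ whenever $i<j$. Positions $a,b$ are \textit{linked} if $a\to b$ or $b\to a$. Thus two vertices in different rows can be adjacent only if their positions are linked. No position is linked with itself, since $G$ has no triangle. Numbering the rows backwards gives an array in which all arrows are reversed.

The \textit{frame} of the array is the graph $F$ with vertex set $P$ in which $a,b$ are adjacent if $a^i$ is adjacent to $b^i$ and $a,b$ are not linked. In \ref{twins}--\ref{biclique} we fix an array with frame $F$. The first of these statements is our version of the $P_7$ argument from \cite{CMZ2}.

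\begin{theorem}\label{twins}
Let $a-b-c$ be a path of $F$, where $a,c$ are not linked. Then for $i\neq j$, no vertex of $G$ is adjacent to both of $a^i,a^j$ and to neither of $c^i,c^j$. Moreover, $a$ and $c$ are linked with the same positions.
\end{theorem}

\begin{proof}
No two of $a,b,c$ are linked. So if $u$ were such a vertex, then $c^i-b^i-a^i-u-a^j-b^j-c^j$ would be a $P_7$ in $G$. This gives the first assertion.

Let $e$ be a position. Taking $u=e^3$ and $\{i,j\}=\{1,2\}$, we see that $a\to e$ implies $c\to e$. Taking $u=e^1$ and $\{i,j\}=\{2,3\}$, we see that $e\to a$ implies $e\to c$. The same holds with $a$ and $c$ exchanged. This proves \ref{twins}.
\end{proof}

\begin{theorem}\label{linked}
Let $a-b-c$ be a path of $F$, where $a,c$ are linked. Then $a$ and $c$ have the same neighbors in $F$.
\end{theorem}

\begin{proof}
By symmetry it suffices to show that every neighbor $d\neq b$ of $a$ in $F$ is a neighbor of $c$ in $F$. Note that $a^i$ is non-adjacent to $c^i$, and so $d\neq c$.

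Assume first that $a\to c$ and $c\to a$. For $i\neq j$, the vertices $d^i$ and $c^j$ have the common neighbor $a^i$, and so $c,d$ are not linked. If $c^i$ is non-adjacent to $d^i$, then
$$d^1-a^1-c^2-a^3-c^1-a^2-d^2$$
is a $P_7$ in $G$. Hence $cd$ is an edge of $F$, as required.

So, numbering the rows backwards if necessary, we may assume that $a^i$ is adjacent to $c^j$ if and only if $i<j$.

\step{(1) Neither $b$ nor $d$ is linked with any position.}

\noindent Proof: Suppose that $b$ is linked with $e$. Then one of $e^1,e^6$, call it $s$, is adjacent to $b^i$ for the five rows $i$ that do not contain $s$. Let these rows be $i_1<\dots<i_5$. For each such $i$, the vertex $s$ is non-adjacent to $a^i$ and $c^i$. Therefore
$$b^{i_5}-s-b^{i_2}-c^{i_2}-a^{i_1}-c^{i_4}-a^{i_3}$$
is a $P_7$ in $G$, a contradiction. So $b$ is linked with no position, and in particular not with $d$. By \ref{twins} applied to the path $b-a-d$, the position $d$ is linked with no position either. This proves \textit{(1)}.

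\bigskip

If $c^i$ is non-adjacent to $d^i$, then by \textit{(1)},
$$c^1-b^1-a^1-c^2-b^2-a^2-d^2$$
is a $P_7$ in $G$. So $c^i$ is adjacent to $d^i$, and by \textit{(1)} again, $cd$ is an edge of $F$. This proves \ref{linked}.
\end{proof}

\begin{theorem}\label{biclique}
Suppose that $F$ is connected and has a path $y-x-z$ where $y,z$ are linked. Then every row induces a complete bipartite subgraph of $G$.
\end{theorem}

\begin{proof}
By \ref{linked}, $y$ and $z$ have the same set $B$ of neighbors in $F$. Let $A$ be the set of positions with a neighbor in $B$ (in the graph $F$). We claim that the set of neighbors in $F$ of every $w\in A$ is $B$. We may assume that $w\neq y,z$. Choose $b\in B$ adjacent to $w$. If $w$ is linked with $y$, the claim follows from \ref{linked} applied to $w-b-y$. If not, then $w$ is linked with $z$ by \ref{twins}, and the claim follows from \ref{linked} applied to $w-b-z$.

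Since $F$ is connected and has no loops, it is a complete bipartite graph with sides $A$ and $B$. So the subgraph induced by a row has a spanning complete bipartite subgraph with both sides non-empty. It has no further edges, because $G$ is triangle-free. This proves \ref{biclique}.
\end{proof}

A \textit{pattern} of size $r\geq 2$ is a sequence $(v_1,\dots,v_r)$ of distinct vertices of $G$, together with a tree $T$ on $\{1,\dots,r\}$ such that $v_av_b\in E(G)$ for every edge $ab$ of $T$. The pattern is \textit{active} for a palette if all these edges $v_av_b$ are active. Six patterns with the same size $r$ and the same tree $T$ form a \textit{bundle} if their sequences are the rows of an array with positions $1,\dots,r$, and $T$ is a subgraph of the frame of this array.

For $u\in V(G)$, we call a pattern \textit{$u$-bad} if
\begin{itemize}
\item $1-2-3$ is a path of its tree,
\item $u$ is adjacent to $v_1$ and not to $v_3$, and
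\item $G[\{v_1,\dots,v_r\}]$ is not complete bipartite.
\end{itemize}

\begin{theorem}\label{nobundle}
For every $u\in V(G)$, no six $u$-bad patterns form a bundle.
\end{theorem}

\begin{proof}
In such a bundle the frame is connected and has the path $1-2-3$. By \ref{twins} and the existence of $u$, the positions $1$ and $3$ are linked. Now \ref{biclique} contradicts the last condition in the definition of a $u$-bad pattern. This proves \ref{nobundle}.
\end{proof}

\section{A Transversal Lemma}

The purpose of this section is to show that a family of small patterns that includes no bundle can be made inactive with a bounded number of guesses.

Subsets $E_1,\dots,E_q$ of a set $U$ are \textit{independent} if for every $I\subseteq\{1,\dots,q\}$ some element of $U$ belongs to $E_i$ precisely for the indices $i\in I$. We use the following theorem of Matou\v{s}ek \cite{Mat}, known as the $(p,q)$-theorem for families of dual VC-dimension less than $q$.

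\begin{theorem}\label{pq}
For all integers $p\geq q\geq 2$ there is an integer $\tau$ with the following property. Let $\mathcal E$ be a family of non-empty subsets of a finite set $U$. Suppose that no $q$ members of $\mathcal E$ are independent, and that among any $p$ members of $\mathcal E$ some $q$ have a common element. Then some subset of $U$ of size at most $\tau$ meets every member of $\mathcal E$.
\end{theorem}

A \textit{cut} is a pair $(Z,c)$, where $c$ is a color, and $Z$ either consists of a single vertex or equals $N(w)\cap N(w')$ for some vertices $w,w'$. We allow $w=w'$. To \textit{apply} the cut to a palette is to delete $c$ from the list of every vertex of $Z$. There are $O(|V(G)|^2)$ cuts.

\begin{theorem}\label{cuts}
For every $r$ there is an integer $\tau$, depending only on $k$ and $r$, with the following property. Let $G$ be a $\{P_7,C_3\}$-free graph, and let $\mathcal P$ be a set of patterns of size at most $r$, no six of which form a bundle. Let $L$ be a palette of $G$, and let $\varphi$ be a coloring of $(G,L)$. Then by applying at most $\tau$ cuts to $L$ we can obtain a palette $L'$ such that $\varphi$ is a coloring of $(G,L')$ and no member of $\mathcal P$ is active for $L'$.
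\end{theorem}

\begin{proof}
Call a cut $(Z,c)$ \textit{safe} if $\varphi(v)\neq c$ for all $v\in Z$. Observe that if $\varphi(h)$ clashes with $c$, then $(N(h),c)$ is safe.

A \textit{marked pattern} is a member $((v_1,v_2,\dots),T)$ of $\mathcal P$ together with a choice, for every edge $ab$ of $T$, of two clashing colors $c_{ab}\in L(v_a)$ and $c_{ba}\in L(v_b)$. A cut $(Z,c)$ \textit{hits} it if $v_a\in Z$ and $c=c_{ab}$ for some adjacent vertices $a,b$ of $T$. Let $U$ be the set of safe cuts, and for a marked pattern $M$ let $E(M)$ be the set of safe cuts that hit $M$. For any edge $ab$ of $T$, at least one of $(\{v_a\},c_{ab})$ and $(\{v_b\},c_{ba})$ is safe, so $E(M)\neq\emptyset$.

It is enough to find a subset of $U$ of bounded size that meets every $E(M)$. Indeed, let $L'$ be obtained by applying its members. Then $\varphi$ is a coloring of $(G,L')$. A member of $\mathcal P$ that is active for $L'$ could be marked using colors from the lists of $L'$, and none of the applied cuts would hit the resulting marked pattern.

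We verify the hypotheses of \ref{pq}. Choose $q\geq 2$ with
$$k\big(rq+1+(rq+1)^{10}\big)<2^q.$$

\step{(1) No $q$ of the sets $E(M)$ are independent.}

\noindent Proof: Consider $q$ marked patterns, and let $A$ be the set of their vertices. Then $|A|\leq rq$. Which of them are hit by a cut $(Z,c)$ is determined by $c$ and $Z\cap A$. By \ref{six}.2 there are at most $rq+1+(rq+1)^{10}$ possibilities for $Z\cap A$, and so there are fewer than $2^q$ outcomes. This proves \textit{(1)}.

\bigskip

Let $m=61q+3$. By Ramsey's theorem there is an integer $p\geq m$, depending only on $k$ and $r$, such that among any $p$ marked patterns we can find $M_1,\dots,M_m$ as follows, where $v_a^i$ denotes the $a$th vertex of $M_i$:
\begin{itemize}
\item $M_1,\dots,M_m$ have the same size, the same tree $T$, and the same colors $c_{ab}$, and
\item whether $v_a^i$ and $v_b^j$ are equal, adjacent or neither depends only on $a$, $b$ and the sign of $i-j$.
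\end{itemize}

\step{(2) Among any $p$ marked patterns, some $q$ are hit by a common safe cut.}

\noindent Proof: Suppose not, and choose $M_1,\dots,M_m$ among them as above.

We first show that these patterns are pairwise disjoint. If $v_a^i=v_{a'}^j$ for some $i<j$, then $v_a^1=v_{a'}^m=v_a^2$, and so $v_a^1,\dots,v_a^m$ are all the same vertex $v$. Let $b$ be a neighbor of $a$ in $T$. If $\varphi(v)\neq c_{ab}$, then $(\{v\},c_{ab})$ is safe, and otherwise $(N(v),c_{ba})$ is safe. Each of these two cuts hits all of $M_1,\dots,M_m$, a contradiction. So the patterns are disjoint. Since $G$ is triangle-free, it also follows that $\{v_b^1,\dots,v_b^m\}$ is stable for every $b$.

Now $M_1,\dots,M_6$ are the rows of an array. They do not form a bundle, so there are adjacent vertices $a,b$ of $T$ such that $v_a^i$ is adjacent to $v_b^j$ for all $1\leq i<j\leq m$. Let $J=\{q+1,\dots,m\}$. For distinct $j,j'\in J$, the set $Z=N(v_b^j)\cap N(v_b^{j'})$ contains $v_a^1,\dots,v_a^q$. Thus $(Z,c_{ab})$ hits $M_1,\dots,M_q$, and hence it is not safe. So $v_b^j$ and $v_b^{j'}$ have a common neighbor $h_{jj'}$ with $\varphi(h_{jj'})=c_{ab}$. The cut $(N(h_{jj'}),c_{ba})$ is then safe, and therefore $h_{jj'}$ is adjacent to fewer than $q$ of $v_b^1,\dots,v_b^m$.

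Choose six distinct elements of $J$ uniformly at random. There are $60$ ways to select a pair $\{j,j'\}$ of them and a third one $\ell$. For each of these, the probability that $h_{jj'}$ is adjacent to $v_b^\ell$ is at most $q/(|J|-2)=q/(60q+1)$. So for some choice of six elements none of the $60$ events occurs. The corresponding six vertices $v_b^j$ contradict \ref{six}.1. This proves \textit{(2)}.

\bigskip

By \textit{(1)} and \textit{(2)}, we may apply \ref{pq} to the family of all sets $E(M)$. This proves \ref{cuts}.
\end{proof}

\begin{theorem}\label{kill}
For every fixed $r$ there is an algorithm as follows.

\medskip
{\bf Input:} A $\{P_7,C_3\}$-free graph $G$, a palette $L$, and a set $\mathcal P$ of patterns of size at most $r$, no six of which form a bundle.

\medskip
{\bf Output:} A set $\mathcal L$ of subpalettes that covers $L$, such that no member of $\mathcal P$ is active for any member of $\mathcal L$.

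\medskip
{\bf Running time:} Polynomial in $|V(G)|$.
\end{theorem}

\begin{proof}
Let $\tau$ be as in \ref{cuts}. For each of the $O(|V(G)|^{2\tau})$ sets of at most $\tau$ cuts, apply its members to $L$, and keep the resulting palette if no member of $\mathcal P$ is active for it. Each test takes polynomial time, as $|\mathcal P|=O(|V(G)|^r)$. By \ref{cuts}, the palettes that we keep cover $L$. This proves \ref{kill}.
\end{proof}

\section{Reducing the Graph}

We now combine the previous three sections. At the cost of passing to polynomially many palettes, we make every active component bipartite.

\begin{theorem}\label{reduce}
There is an algorithm as follows.

\medskip
{\bf Input:} A connected $\{P_7,C_3\}$-free graph $G$ and a palette $L$.

\medskip
{\bf Output:} A set $S\subseteq V(G)$ and a set $\mathcal L$ of subpalettes that covers $L$, such that for every $L'\in\mathcal L$:

\medskip
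\noindent (a) no list of $L'$ is empty, and no edge with an end in $S$ is active for $L'$, and

\medskip
\noindent (b) if $K$ is an active component for $L'$ with $|K|\geq 2$, then $G[K]$ is bipartite, and some vertex of $S\cup K$ is complete to one side of its bipartition.

\medskip
{\bf Running time:} Polynomial in $|V(G)|$.
\end{theorem}

\begin{proof}
Find a seed $S$ by trying all sets of at most four vertices; one exists by \ref{seed}. For every coloring $\psi$ of $(G[S],L)$, form a subpalette by giving each $s\in S$ the list $\{\psi(s)\}$, and deleting from the lists of the neighbors of $s$ all colors that clash with $\psi(s)$. These at most $k^4$ palettes cover $L$, and no edge with an end in $S$ is active for any of them.

Let $r=2^{k+1}+6$. Take the vertices $u\in S$ one at a time. Replace each current palette by the set of palettes that \ref{kill} produces from it, where $\mathcal P$ is the set of $u$-bad patterns of size at most $r$. This is permitted by \ref{nobundle}. Finally, discard the palettes that have an empty list, and let $\mathcal L$ consist of the others. There are at most four rounds, so the running time is polynomial. The set $\mathcal L$ covers $L$, and \textit{(a)} holds.

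To prove \textit{(b)}, fix $L'\in\mathcal L$ and an active component $K$ with $|K|\geq 2$. From now on, ``active'' refers to $L'$. By \textit{(a)}, $K\cap S=\emptyset$. By construction, for $u\in S$ no $u$-bad pattern of size at most $r$ is active. The \textit{trace} of a vertex $v\notin S$ is the set $N(v)\cap S$. Vertices with the same trace form a stable set: if the trace is non-empty, then they have a common neighbor, and if it is empty, this is the definition of a seed.

\step{(1) If $K$ contains vertices $y,x,z$ such that $yx$ and $xz$ are active edges and $y,z$ have different traces, then $G[K]$ is complete bipartite.}

\noindent Proof: We may assume that some $u\in S$ is adjacent to $y$ and not to $z$. Say that a set of vertices is \textit{tied} if it is connected using only active edges with both ends in the set. Choose a maximal tied set $K'$ containing $y,x,z$ such that $G[K']$ is complete bipartite. This is possible, since $\{y,x,z\}$ is such a set.

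Suppose that $K'\neq K$. Then there is an active edge $tw$ with $t\in K\setminus K'$ and $w\in K'$. Let $A,B$ be the sides of $K'$, where $w\in A$. The vertex $t$ has no neighbor in $B$. So by the maximality of $K'$, it has a non-neighbor $w'\in A$.

Say that two vertices of $K'$ are \textit{alike} if they are on the same side and have the same list. Let $R$ contain one vertex from each class of alike vertices, so that $|R|\leq 2^{k+1}$. Since $G[K']$ is complete bipartite, replacing either end of an active edge of $G[K']$ by a vertex alike to it gives an active edge. Hence $R$ is tied, and every vertex of $K'$ is joined to a vertex of $R$ by an active edge. It follows that
$$D=R\cup\{y,x,z,w,w',t\}$$
is tied, and $|D|\leq r$. For $b\in R\cap B$, the path $t-w-b-w'$ is a $P_4$ in $G[D]$, and so $G[D]$ is not complete bipartite. Number the vertices of $D$ starting with $y,x,z$, and extend $\{yx,xz\}$ to a spanning tree of $G[D]$ consisting of active edges. We obtain an active $u$-bad pattern of size at most $r$, a contradiction. So $K'=K$. This proves \textit{(1)}.

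\bigskip

If $G[K]$ is complete bipartite, then every vertex of $K$ is complete to the opposite side, and \textit{(b)} holds. So by \textit{(1)} we may assume that any two vertices of $K$ joined by an even walk of active edges have the same trace.

Fix an active edge $v_1v_2$ in $K$. For $i=1,2$, let $K_i$ be the set of vertices joined to $v_i$ by an even walk of active edges. Then $K=K_1\cup K_2$, and every vertex of $K_i$ has the same trace as $v_i$. In particular $K_1$ and $K_2$ are stable. Since $v_1$ and $v_2$ are adjacent, their traces are different. Thus $K_1\cap K_2=\emptyset$, and at least one of the two traces is non-empty. A vertex of that trace is complete to $K_1$ or to $K_2$, and again \textit{(b)} holds. This proves \ref{reduce}.
\end{proof}

\section{Main Result}

It remains to color bipartite graphs. We do this by induction on the number of colors available to the two sides.

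\begin{theorem}\label{bipartite}
For every fixed $d\geq 0$ there is an algorithm as follows.

\medskip
{\bf Input:} A $P_7$-free bipartite graph $G$ with bipartition $(V_1,V_2)$, sets of colors $D_1,D_2$ with $|D_1|+|D_2|\leq d$, and a palette $L$ such that $L(v)\subseteq D_i$ for $i=1,2$ and all $v\in V_i$.

\medskip
{\bf Output:} A coloring of $(G,L)$, or the answer that there is none.

\medskip
{\bf Running time:} Polynomial in $|V(G)|$.
\end{theorem}

\begin{proof}
If $d=0$, then all lists are empty and the problem is trivial. So let $d\geq 1$, and assume that we have an algorithm for $d-1$.

Suppose that some $a\in D_1$ clashes with no color of $D_2$. Let $X$ be the set of vertices of $V_1$ whose list contains $a$. Every coloring of $(G\setminus X,L)$ extends to a coloring of $(G,L)$ by using $a$ on $X$. So it suffices to run the algorithm for $d-1$ on $G\setminus X$, with the sets $D_1\setminus\{a\}$ and $D_2$. The same applies with the two sides exchanged. Thus we may assume that every color of $D_1$ clashes with a color of $D_2$, and every color of $D_2$ clashes with a color of $D_1$.

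Treating the components of $G$ separately, we may also assume that $G$ is connected. Compute $S$ and $\mathcal L$ by \ref{reduce}. Then $(G,L)$ has a coloring if and only if for some $L'\in\mathcal L$, the pair $(G[K],L')$ has a coloring for every active component $K$ for $L'$. In that case the union of these colorings is a coloring of $(G,L)$.

Fix $L'$ and $K$. If $|K|=1$, any color from the list will do, so let $|K|\geq 2$. Since $G[K]$ is connected, its sides are $K\cap V_1$ and $K\cap V_2$. By \ref{reduce}\textit{(b)} and symmetry, we may assume that some $h\in S\cup K$ is complete to $K\cap V_2$. Then $h\in V_1$. For $a\in L'(h)$, let $L_a$ be the palette of $G[K]$ obtained from $L'$ by deleting all colors that clash with $a$ from the lists of the vertices in $K\cap V_2$.

\step{(1) $(G[K],L')$ has a coloring if and only if $(G[K],L_a)$ has a coloring for some $a\in L'(h)$.}

\noindent Proof: Every coloring of $(G[K],L_a)$ is a coloring of $(G[K],L')$. Conversely, let $\varphi$ be a coloring of $(G[K],L')$. If $h\in K$, we take $a=\varphi(h)$. If $h\in S$, then by \ref{reduce}\textit{(a)} the list $L'(h)$ is non-empty and no edge at $h$ is active. So $L_a$ agrees with $L'$ on $K$ for any $a\in L'(h)$. This proves \textit{(1)}.

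\bigskip

Each $a\in L'(h)$ belongs to $D_1$, and so it clashes with some $b\in D_2$. Therefore $(G[K],L_a)$ can be handled by the algorithm for $d-1$, with the sets $D_1$ and $D_2\setminus\{b\}$. In total we call that algorithm at most $k|V(G)||\mathcal L|$ times, which is polynomial in $|V(G)|$. This proves \ref{bipartite}.
\end{proof}

We are now ready for \ref{main}, which we state again.

\begin{theorem}\label{main2}
For every fixed graph $H$ there is an algorithm as follows.

\medskip
{\bf Input:} A $\{P_7,C_3\}$-free graph $G$ and a palette $L$ of $G$.

\medskip
{\bf Output:} A coloring of $(G,L)$, or the answer that there is none.

\medskip
{\bf Running time:} Polynomial in $|V(G)|$.
\end{theorem}

\begin{proof}
The components of $G$ can be colored independently, so let $G$ be connected. Use \ref{reduce} to compute a set $\mathcal L$ of polynomially many subpalettes that covers $L$. For every $L'\in\mathcal L$ and every active component $K$ for $L'$, the graph $G[K]$ is bipartite and $P_7$-free. Hence by \ref{bipartite}, with $D_1=D_2=V(H)$ and $d=2k$, we can in polynomial time find a coloring of $(G[K],L')$ or learn that there is none.

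If for some $L'$ all the active components have colorings, we return their union, which is a coloring of $(G,L)$. Otherwise $(G,L')$ has no coloring for any $L'\in\mathcal L$. Since $\mathcal L$ covers $L$, we correctly answer that $(G,L)$ has no coloring. This proves \ref{main2}.
\end{proof}

\end{document}
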